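\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\calclayout
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks[1]

\newcommand{\bb}{\boldsymbol}

\title[Ohno-type identities by a change of basis]
{Ohno-type identities for multiple harmonic sums by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ohno-type identity for multiple harmonic $q$-sums
due to Seki and Yamamoto. The generating functions of its two sides are
a single quantity, computed in two bases of a space of polynomials in one variable.
The argument is self-contained, and yields the identities of Hoffman and Bradley
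as special cases.
\end{abstract}

\maketitle

\section{Introduction}
A formula of Euler \cite{E} expresses the harmonic numbers as alternating binomial sums:
\[
\sum_{m=1}^N\frac{(-1)^{m-1}}{m}\binom{N}{m}=\sum_{n=1}^N\frac{1}{n}\qquad(N\geq 1).
\]
Its extension to multiple sums involves an \emph{index} $\bb{k}=(k_1,\dots,k_r)$,
by which we mean a non-empty tuple of positive integers.
Write each entry as $1+\cdots+1$, and interchange the plus signs and the commas.
The result $\bb{k}^{\vee}=(l_1,\dots,l_s)$ is the \emph{Hoffman dual} of $\bb{k}$.
For instance,
\[
(1,1,2)^{\vee}=(1,1,1+1)^{\vee}=(1+1+1,1)=(3,1).
\]
With this notation, Hoffman's identity \cite{H} reads
\begin{equation}\label{eq:Hoffman}
\sum_{1\leq m_1\leq\cdots\leq m_r\leq N}
\frac{(-1)^{m_r-1}}{m_1^{k_1}\cdots m_r^{k_r}}\binom{N}{m_r}
=\sum_{1\leq n_1\leq\cdots\leq n_s\leq N}\frac{1}{n_1^{l_1}\cdots n_s^{l_s}}.
\end{equation}

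Now fix a real number $0<q<1$, and write $[m]:=\frac{1-q^m}{1-q}$ and
$\binom{N}{m}_q:=\prod_{h=1}^m\frac{[N-h+1]}{[h]}$.
Extending results of Dilcher \cite{D} for $r=1$ and of Prodinger \cite{P} for $s=1$,
Bradley \cite{B} obtained the $q$-analog
\begin{equation}\label{eq:Bradley}
\begin{split}
\sum_{1\leq m_1\leq\cdots\leq m_r\leq N}
(-1)^{m_r-1}q^{\frac{m_r(m_r+1)}{2}}\binom{N}{m_r}_q
&\prod_{i=1}^r\frac{q^{(k_i-1)m_i}}{[m_i]^{k_i}}\\
&=\sum_{1\leq n_1\leq\cdots\leq n_s\leq N}\ \prod_{i=1}^s\frac{q^{n_i}}{[n_i]^{l_i}}.
\end{split}
\end{equation}

Ohno \cite{O} placed the duality of multiple zeta values in a larger family of relations.
Counterparts for finite multiple zeta values were found by Oyama \cite{Oyama}
and by Hirose, Imatomi, Murahara and Saito \cite{HIMS}.
Seki and Yamamoto \cite{SY} then extended \eqref{eq:Bradley} and \eqref{eq:Hoffman}
themselves in this way (Theorem \ref{MT} and Corollary \ref{cor:Ohno} below).
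Their proof is the only one of Theorem \ref{MT} that we know of.
It interpolates between the two sides by a connected sum (see also \cite{S}),
moves the index across the connector by means of two telescoping identities,
and evaluates the last sum by a partial fraction decomposition.
Corollary \ref{cor:Ohno} can also be deduced from the harmonic product and
two combinatorial lemmas \cite[Lemmas 2.1 and 2.2]{HIMS},
but that route needs a separate proof of \eqref{eq:Hoffman}.

In this note, we obtain Theorem \ref{MT} by evaluating one linear form
on the polynomial $(1-u)(1-qu)\cdots(1-q^{N-1}u)$,
once after expanding it and once without doing so.
No connected sum, transport of indices or partial fraction decomposition is needed,
and neither \eqref{eq:Hoffman} nor \eqref{eq:Bradley} is assumed.
The one fact behind the proof is that replacing $u$ by $q^{\pm1}u$
shifts the factors of this product by one place.

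\section{Main Result}
Denote by $J_{e,r}$ the set of $r$-tuples of non-negative integers with sum $e$.
To an index $\bb{k}=(k_1,\dots,k_r)$ and a tuple $\bb{e}=(e_1,\dots,e_r)\in J_{e,r}$
we attach their entrywise sum $\bb{k}+\bb{e}$ and the integer
\[
b(\bb{k};\bb{e}):=\prod_{i=1}^r\binom{k_i+e_i+\delta_{i1}+\delta_{ir}-2}{e_i}.
\]
In this product $\delta_{ij}$ is the Kronecker delta,
and $\binom{a-1}{a}$ is $1$ for $a=0$ and $0$ for $a>0$.
Following \cite{SY}, we write $H_N^{\star}(\bb{k};q)$ for the left hand side
of \eqref{eq:Bradley}, and put
\[
z_N^{\star}(\bb{k};\bb{e};q):=\sum_{1\leq n_1\leq\cdots\leq n_r\leq N}\
\prod_{i=1}^r\frac{q^{(e_i+1)n_i}}{[n_i]^{k_i+e_i}}.
\]
The argument $\bb{e}$ is omitted when all of its entries are zero.
The symbol $\{1\}^d$ stands for $d$ copies of $1$, and $z_N^{\star}(\{1\}^0;q):=1$.

\begin{theorem}[{Seki--Yamamoto \cite[Theorem 2.1]{SY}}]\label{MT}
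For all integers $N\geq 1$ and $e\geq 0$, and every index $\bb{k}=(k_1,\dots,k_r)$
with dual $\bb{k}^{\vee}=(l_1,\dots,l_s)$,
\begin{equation}\label{eq:q-Ohno}
\sum_{\bb{e}\in J_{e,r}}b(\bb{k};\bb{e})H_N^{\star}(\bb{k}+\bb{e};q)
=\sum_{j=0}^e z_N^{\star}(\{1\}^{e-j};q)
\sum_{\bb{e}'\in J_{j,s}}z_N^{\star}(\bb{k}^{\vee};\bb{e}';q).
\end{equation}
\end{theorem}

For $e=0$ this is \eqref{eq:Bradley}.
As $q\to 1$, the finite sums $H_N^{\star}(\bb{k};q)$ and $z_N^{\star}(\bb{k};q)$
have limits $H_N^{\star}(\bb{k})$ and $\zeta_N^{\star}(\bb{k})$,
and the theorem becomes an extension of \eqref{eq:Hoffman}.

\begin{corollary}[{\cite[Corollary 2.2]{SY}}]\label{cor:Ohno}
Under the same hypotheses,
\[
\sum_{\bb{e}\in J_{e,r}}b(\bb{k};\bb{e})H_N^{\star}(\bb{k}+\bb{e})
=\sum_{j=0}^e\zeta_N^{\star}(\{1\}^{e-j})
\sum_{\bb{e}'\in J_{j,s}}\zeta_N^{\star}(\bb{k}^{\vee}+\bb{e}').
\]
\end{corollary}

Seki and Yamamoto apply this corollary to recover the congruences of \cite{HIMS},
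and to derive sum formulas modulo squares and cubes of primes.
We do not repeat those applications here.

\section{The proof of Theorem \ref{MT}}
We work over the field $K:=\mathbb{R}(x)$ of rational functions, and abbreviate
\[
t_n:=\frac{[n]}{q^n}=\frac{q^{-n}-1}{1-q}.
\]

\begin{definition}
Let $A$ and $B$ be the $K$-linear operators on $K[u]$ given by
\[
Af:=\frac{f(u/q)-f(u)}{1-q}-xf(u),\qquad
Bf:=\frac{1-u}{u}\cdot\frac{f(qu)-f(u)}{1-q}.
\]
They send constants to constants, so they also act on the vector space
$V:=K[u]/K$ of polynomials modulo constants. For $n\geq 0$, put
\[
p_n(u):=\prod_{h=1}^n(1-q^{h-1}u),\qquad
R_n:=\prod_{h=1}^n\frac{t_h}{t_h-x},\qquad
g_n:=\frac{p_n}{R_n}.
\]
Since $g_n$ has degree $n$ in $u$,
both $(u^n)_{n\geq1}$ and $(g_n)_{n\geq1}$ are bases of $V$.
\end{definition}

\begin{remark}
For $x=0$ and $q\to1$, the operators become $u\frac{d}{du}$ and $(u-1)\frac{d}{du}$,
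and the bases become $u^n$ and $(1-u)^n$.
Our change of basis thus plays the role of the substitution $u\mapsto 1-u$
in Yamamoto's proof of \eqref{eq:Hoffman} by integrals \cite{Y}.
The $q$-derivatives of $p_n$ computed below are classical \cite{KC},
and Kawashima \cite{K} used such formulas for a different generalization of
\eqref{eq:Bradley}. Pairs of operators, each bidiagonal in an eigenbasis of the other,
have been studied in their own right \cite{F}.
\end{remark}

\begin{proposition}\label{prop:bases}
For $n\geq1$, the following hold in $K[u]$:
\begin{alignat}{2}
Au^n&=(t_n-x)u^n, &\qquad Bu^n&=[n](u^n-u^{n-1}),\label{eq:u}\\
Ag_n&=(t_n-x)(g_n-g_{n-1}), &\qquad Bg_n&=[n]g_n.\label{eq:g}
\end{alignat}
Consequently $A$ and $B$ are invertible on $V$, where
\begin{equation}\label{eq:inverse}
B^{-1}u^n=\sum_{m=1}^n\frac{u^m}{[m]},\qquad
A^{-1}g_n=\sum_{m=1}^n\frac{g_m}{t_m-x}.
\end{equation}
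\end{proposition}

\begin{proof}
The formulas \eqref{eq:u} are immediate. Shifting the factors of $p_n$ gives
\[
(1-u)p_n(qu)=(1-q^nu)p_n(u),\qquad p_n(u/q)=(1-u/q)p_{n-1}(u).
\]
The first equality says that $Bp_n=[n]p_n$.
As $p_n-p_{n-1}=-q^{n-1}up_{n-1}$, the second gives
\[
p_n(u/q)-p_n(u)=(q^{n-1}-q^{-1})up_{n-1}=(q^{-n}-1)(p_n-p_{n-1}),
\]
that is, $Ap_n=(t_n-x)p_n-t_np_{n-1}$. Division by $R_n$ yields \eqref{eq:g}.
Each of $A$ and $B$ is therefore diagonal, with non-zero eigenvalues,
in one of the two bases of $V$.
Finally, $B$ and $A$ send the respective sums in \eqref{eq:inverse}
to $u^n-1$ and $g_n-1$, and $1=0$ in $V$.
\end{proof}

The proposition contains the $q$-binomial theorem
\begin{equation}\label{eq:binomial}
p_N=\sum_{m=0}^Nc_mu^m,\qquad c_m=(-1)^mq^{\frac{m(m-1)}{2}}\binom{N}{m}_q.
\end{equation}
Indeed, $c_0=1$, and the coefficient of $u^m$ in $Bp_N=[N]p_N$ gives
$[m+1]c_{m+1}=([m]-[N])c_m=-q^m[N-m]c_m$.

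We can now prove the generating function form of the theorem,
whose statement is \cite[Corollary 3.4]{SY}.

\begin{corollary}\label{cor:gen}
With $N$, $\bb{k}$ and $\bb{k}^{\vee}$ as in Theorem $\ref{MT}$,
\begin{multline}\label{eq:gen}
-\sum_{1\leq m_1\leq\cdots\leq m_r\leq N}q^{m_r}c_{m_r}\,
\frac{t_{m_1}}{t_{m_1}-x}\cdot\frac{t_{m_r}}{t_{m_r}-x}
\prod_{i=1}^r\frac{1}{[m_i](t_{m_i}-x)^{k_i-1}}\\
=R_N\sum_{1\leq n_1\leq\cdots\leq n_s\leq N}\
\prod_{i=1}^s\frac{1}{(t_{n_i}-x)[n_i]^{l_i-1}}.
\end{multline}
\end{corollary}

\begin{proof}
Read the plus signs and commas of $\bb{k}$ from left to right,
writing $A^{-1}$ for a plus sign and $B^{-1}$ for a comma,
and append one more $A^{-1}$.
The resulting operator $W$ on $V$ can be grouped according to the entries
of $\bb{k}$ or those of $\bb{k}^{\vee}$:
\[
W=(A^{1-k_1}B^{-1})\cdots(A^{1-k_{r-1}}B^{-1})A^{-k_r}
=(B^{1-l_1}A^{-1})\cdots(B^{1-l_s}A^{-1}).
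\]
In $V$, apply the first expression to $p_N=\sum_{m=1}^Nc_mu^m$
and the second to $p_N=R_Ng_N$.
By Proposition \ref{prop:bases}, each factor in parentheses contributes one summation:
\begin{align*}
Wp_N&=\sum_{1\leq m_1\leq\cdots\leq m_r\leq N}\frac{c_{m_r}}{(t_{m_r}-x)^{k_r}}
\Biggl(\prod_{i=1}^{r-1}\frac{1}{[m_i](t_{m_i}-x)^{k_i-1}}\Biggr)u^{m_1},\\
Wp_N&=R_N\sum_{1\leq n_1\leq\cdots\leq n_s\leq N}
\Biggl(\prod_{i=1}^s\frac{1}{(t_{n_i}-x)[n_i]^{l_i-1}}\Biggr)g_{n_1}.
\end{align*}
Now consider the linear form $\varepsilon(f):=\frac{f(1)-f(1/q)}{1-q}$ on $V$.
It satisfies $\varepsilon(u^m)=-t_m$, and hence $\varepsilon(g_1)=t_1-x$.
It kills $g_m$ for $m\geq2$, because $(1-u)(1-qu)$ divides $g_m$.
So \eqref{eq:u} and \eqref{eq:inverse} give
\[
\varepsilon(A^{-1}u^m)=-\frac{t_m}{t_m-x},\qquad
\varepsilon(A^{-1}g_n)=1\qquad(m,n\geq1).
\]
Applying $\varepsilon A^{-1}$ to the two expressions for $Wp_N$,
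and using $q^{m_r}t_{m_r}=[m_r]$, we get the two sides of \eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MT}$]
As in \cite{SY}, it remains to expand \eqref{eq:gen} in powers of $x$.
The summand on the left, with its sign, is the summand of $H_N^{\star}(\bb{k};q)$
multiplied by
\[
\prod_{i=1}^r\Bigl(1-\frac{x}{t_{m_i}}\Bigr)^{-(k_i-1+\delta_{i1}+\delta_{ir})}
=\sum_{e=0}^{\infty}x^e\sum_{\bb{e}\in J_{e,r}}
\frac{b(\bb{k};\bb{e})}{t_{m_1}^{e_1}\cdots t_{m_r}^{e_r}}.
\]
Each factor $1/t_{m_i}=q^{m_i}/[m_i]$ raises $k_i$ by one in that summand,
so the coefficient of $x^e$ is the left hand side of \eqref{eq:q-Ohno}.
The summand on the right of \eqref{eq:gen} is that of $z_N^{\star}(\bb{k}^{\vee};q)$
multiplied by $\prod_{i=1}^s(1-x/t_{n_i})^{-1}$,
so the coefficient of $x^j$ in the sum is
$\sum_{\bb{e}'\in J_{j,s}}z_N^{\star}(\bb{k}^{\vee};\bb{e}';q)$.
The coefficient of $x^{e-j}$ in $R_N=\prod_{h=1}^N(1-x/t_h)^{-1}$ is
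$z_N^{\star}(\{1\}^{e-j};q)$, and \eqref{eq:q-Ohno} follows.
\end{proof}

\begin{remark}
This argument also accounts for the connector $C(m,n,q,x)$ of
\cite[Definition 3.1]{SY}: it is $-q^m$ times the coefficient of $u^m$ in $g_n$.
Written out in the basis $(u^m)$, the formulas \eqref{eq:g} become
the two telescoping identities of \cite{SY},
and $\varepsilon(A^{-1}g_n)=1$ becomes the partial fraction decomposition used there.
By keeping $g_n$ in product form, one has neither to guess the connector
nor to compute with it.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B}
D.~M.~Bradley, \emph{Duality for finite multiple harmonic $q$-series},
Discrete Math. \textbf{300} (2005), 44--56.

\bibitem{D}
K.~Dilcher, \emph{Some $q$-series identities related to divisor functions},
Discrete Math. \textbf{145} (1995), 83--93.

\bibitem{E}
L.~Euler, \emph{Demonstratio insignis theorematis numerici circa uncias potestatum binomialium},
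Nova Acta Acad. Sci. Petropol. \textbf{15} (1799/1802), 33--43.

\bibitem{F}
D.~Funk-Neubauer, \emph{Bidiagonal pairs, the Lie algebra $\mathfrak{sl}_2$,
and the quantum group $U_q(\mathfrak{sl}_2)$}, J. Algebra Appl. \textbf{12} (2013).

\bibitem{HIMS}
M.~Hirose, K.~Imatomi, H.~Murahara and S.~Saito,
\emph{Ohno type relations for classical and finite multiple zeta-star values},
arXiv:1806.09299.

\bibitem{H}
M.~E.~Hoffman, \emph{Quasi-symmetric functions and mod $p$ multiple harmonic sums},
Kyushu J. Math. \textbf{69} (2015), 345--366.

\bibitem{KC}
V.~Kac and P.~Cheung, \emph{Quantum Calculus}, Universitext, Springer, New York, 2002.

\bibitem{K}
G.~Kawashima, \emph{A generalization of the duality for finite multiple harmonic $q$-series},
arXiv:0905.0244.

\bibitem{O}
Y.~Ohno, \emph{A generalization of the duality and sum formulas on the multiple zeta values},
J. Number Theory \textbf{74} (1999), 39--43.

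\bibitem{Oyama}
K.~Oyama, \emph{Ohno-type relation for finite multiple zeta values},
Kyushu J. Math. \textbf{72} (2018), 277--285.

\bibitem{P}
H.~Prodinger, \emph{A $q$-analogue of a formula of Hernandez obtained by inverting
a result of Dilcher}, Australas. J. Combin. \textbf{21} (2000), 271--274.

\bibitem{S}
S.~Seki, \emph{Connectors}, arXiv:2006.09076.

\bibitem{SY}
S.~Seki and S.~Yamamoto, \emph{Ohno-type identities for multiple harmonic sums},
J. Math. Soc. Japan \textbf{72} (2020), 673--686; arXiv:1806.04785.

\bibitem{Y}
S.~Yamamoto, \emph{Multiple zeta-star values and multiple integrals},
RIMS K\^oky\^uroku Bessatsu \textbf{B68} (2017), 3--14.
\end{thebibliography}

\end{document}
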